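\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\modX}{\vert X\vert_{\Theta}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Ex}{Ex}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\def\SC{Stone--\v{C}ech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainTheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
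  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\begin{document}

\title[Tangles and the Stone--\v{C}ech compactification of CW complexes]{Tangles and the Stone--\v{C}ech compactification\\ of CW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{CW complex; infinite graph; Stone--\v{C}ech compactification; tangle; cohomology at infinity}
\subjclass[2020]{54D35, 54D40, 05C63, 55N30}

\begin{abstract}
We show that the tangles of an arbitrary CW complex are the connected components of its \SC\ remainder. For finite-dimensional simplicial complexes we also determine the cohomology, with finite coefficients, of the remainder and of each of its components.
\end{abstract}
\maketitle

\section{Introduction}

The ends of a connected locally finite complex can be read off from its \SC\ compactification: they are the connected components of the remainder, see e.g.~\cite[\S VI.3]{AN}. Without local finiteness, both sides of this correspondence change. There are too few ends to compactify the complex, and the remainder is no longer compact.

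For graphs, the correspondence has been restored. Diestel~\cite{Diestel} compactified an arbitrary graph $G$ by its infinite-order tangles, in the sense of Robertson and Seymour~\cite{GMX}, and asked what the resulting space has to do with $\beta G$. Kurkofka and Pitz~\cite{KP} answered this: the tangle compactification is the quotient of $\beta G$, with $G$ made open, in which the components of the remainder become points. Their proof describes $\beta G$ explicitly, using that a graph is a sum of intervals glued along a closed discrete set.

The tangle compactification itself is not confined to dimension one. A tangle of a space $X$ makes a consistent choice of a large \emph{side} whenever a compact set separates $X$ into two open sets. Teegen~\cite{Teegen} has constructed a tangle compactification for topological spaces, Dydak and Rashed~\cite{DR} obtain ends of general spaces from Boolean algebras, and Mar and Boska~\cite{MB} have recently described the tangles of a graph by Stone duality. As far as we know, however, the theorem of Kurkofka and Pitz has not been extended beyond graphs.

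Our first result extends it to all CW complexes, with no restriction on their dimension, cardinality or attaching maps. It also determines all the compactifications for which the theorem is true. Say that a Hausdorff compactification of $X$ \emph{splits} if, whenever the complement of a compact set in $X$ is partitioned into two open sets, no point of the remainder lies in the closure of both.

\begin{mainTheorem}\label{main1}
Let $X$ be any CW complex. Adding $X$ to the open sets of $\beta X$ and contracting every component of $\beta X\setminus X$ to a point yields the tangle compactification of $X$. Another Hausdorff compactification of $X$ can take the place of $\beta X$ if and only if it splits.
\end{mainTheorem}

The proof rests on a Menger-type lemma for tangles and needs no description of $\beta X$. In particular it gives a short new proof for graphs.

Let us write $X^*=\beta X\setminus X$, and $\tau_*$ for the component of $X^*$ that corresponds to a tangle $\tau$. Counting components is cohomology in degree zero. Our second result shows that the tangles govern the remainder in every degree.

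\begin{mainTheorem}\label{main2}
Let $X$ be a finite-dimensional simplicial complex and $M$ a finite abelian group. For every $n\ge0$ and every tangle $\tau$ of $X$,
\[
H^n(X^*;M)\cong\varinjlim_{K}H^n(X\setminus K;M)
\quad\text{and}\quad
H^n(\tau_*;M)\cong\varinjlim_{U\in\tau}H^n(U;M),
\]
where $K$ ranges over the compact subsets of $X$, and $U$ over the sides chosen by $\tau$.
\end{mainTheorem}

Here $H^n$ is sheaf cohomology, which on the right-hand sides agrees with singular cohomology. For graphs, the case $n=0$ says that the tangles correspond to the components of the remainder, which is the core of~\cite{KP}. The case $n=1$ appears to be new even for graphs. It shows that $\tau_*$ is acyclic precisely when $\tau$ points to a forest.

The closest earlier work on Theorem~\ref{main2} is that of Calder~\cite{Calder} and of Calder and Siegel~\cite{CS}, who compare the cohomology and homotopy of a finite-dimensional space with those of its \SC\ compactification. For locally finite $X$, where $X^*$ is compact, Theorem~\ref{main2} is a consequence of their comparison and the continuity of cohomology. Baladze~\cite{Baladze} describes the \v{C}ech cohomology of $X^*$, based on finite covers, for metrisable $X$. The complexes that concern us are neither locally compact nor metrisable, and the difficulty is to show that $X^*$ nevertheless has the cohomology of its neighbourhoods in $\beta X$. This is delicate: under the continuum hypothesis, Theorem~\ref{main2} fails for a countable $2$-dimensional CW complex.

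The paper is organised as follows. Section~\ref{sec2} sets up tangles of complexes, and Section~\ref{sec3} collects what we need about compactifications. In Section~\ref{sec4} we identify the components of the remainder, and in Section~\ref{sec5} we deduce Theorem~\ref{main1}. Section~\ref{sec6} contains the proof of Theorem~\ref{main2}. Section~\ref{sec7} closes the paper with three observations on the hypotheses of the two theorems.

\section{Reviewing the tangle compactification}\label{sec2}

Normal spaces are Hausdorff, a \emph{continuum} is a non-empty compact connected Hausdorff space, and $\N=\{1,2,\dots\}$. Graphs and simplicial complexes carry the weak topology, so they are CW complexes.

\subsection{Cell spaces}
We prove Theorem~\ref{main1} for the following larger class of spaces.

\begin{definition}\label{cellspace}
Let $X$ be a normal, locally path-connected space that is partitioned into connected sets, its \emph{cells}. A \emph{finite subcomplex} is a compact union of finitely many cells. We call $X$ a \emph{cell space} if
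\begin{enumerate}[label=(C\arabic*)]
\item every compact subset of $X$ lies in a finite subcomplex, and
\item every set that meets each finite subcomplex in a closed set is closed.
\end{enumerate}
\end{definition}

Every CW complex, partitioned into its open cells, is a cell space; see~\cite[Chapter~1]{FP}. Call a family of sets \emph{independent} if no cell meets two of its members. The next lemma is immediate from the definition.

\begin{lemma}\label{cells}
Let $X$ be a cell space.
\begin{enumerate}
\item A compact set meets only finitely many members of an independent family.
\item The union of an independent family of closed sets is closed.
\item If $K$ is a finite subcomplex, then every component of $X\setminus K$ is a path-connected union of cells.\qed
\end{enumerate}
\end{lemma}

\subsection{Tangles}
Let $X$ be a normal, locally connected space. For compact $K\subset X$ let $\cC_K$ be the discrete space of components of $X\setminus K$. For $K\subset K'$, inclusion of components defines a map $\cC_{K'}\to\cC_K$. Following Diestel's inverse limit description~\cite{Diestel}, we define the \emph{tangle space} of $X$ as the compact Hausdorff space
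\[
\Theta=\varprojlim\nolimits_K\beta(\cC_K),
\]
and call its points the \emph{tangles} of $X$.

A \emph{side of $K$} is a union $U$ of components of $X\setminus K$. It is open, and its \emph{opposite side} is $X\setminus(K\cup U)$. A tangle $\tau$ thus consists of one ultrafilter $\tau_K$ on the Boolean algebra of sides of each $K$, such that
\[
U\in\tau_K\iff U\setminus K'\in\tau_{K'}\qquad\text{whenever }K\subset K'.
\]
If $U$ is a side of two compact sets, then passing to their union shows that both ultrafilters make the same decision on $U$. So we may simply write $U\in\tau$. We put $[U]=\{\,\tau\in\Theta\mid U\in\tau\,\}$.

The sets $[U]$ form a basis of clopen sets for $\Theta$, and opposite sides give complementary sets. If $U,V$ are sides and $K$ is compact, then $U\cap V$ and $U\setminus K$ are sides, and
\[
[U\cap V]=[U]\cap[V],\qquad [U\setminus K]=[U],\qquad[\emptyset]=\emptyset .
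\]

\subsection{The tangle compactification}
The \emph{tangle compactification} $\modX$ is the set $X\sqcup\Theta$, with the topology whose basis consists of the open sets of $X$ and the sets
\[
\cO(U)=U\cup[U]\qquad(U\text{ a side}).
\]
Its compactness is verified in Section~\ref{sec4}.

If $X$ is a graph $G$, then the finite induced subgraphs $G[Z]$ are cofinal among the compact sets. The components of the space $G\setminus G[Z]$ are those of the graph $G-Z$, each together with its half-open edges to $Z$. So $\Theta$ and $\modX$ are exactly the spaces studied in~\cite{Diestel,KP}.

\section{Background on the Stone--\v{C}ech compactification}\label{sec3}

\subsection{Extending open sets}
Bars denote closures in the compactification under consideration. We use the following standard facts.

\begin{theorem}[{\cite[\S\S3.6--3.7]{Engelking}}]\label{beta}
Let $Y$ and $Y'$ be normal spaces.
\begin{enumerate}
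\item For closed $A,B\subset Y$ we have $\cl{A\cap B}=\cl A\cap\cl B$ in $\beta Y$.
\item For closed $A\subset Y$, the closure $\cl A\subset\beta Y$ is $\beta A$.
\item If $g\colon Y\to Y'$ is \emph{perfect}, i.e.\ continuous and closed with compact fibres, then $\beta g$ maps $\beta Y\setminus Y$ into $\beta Y'\setminus Y'$.
\end{enumerate}
\end{theorem}

Let $\gamma Y$ be a Hausdorff compactification of $Y$. For open $W\subset Y$ put
\[
\Ex W=\gamma Y\setminus\cl{Y\setminus W}.
\]
This is the largest open subset of $\gamma Y$ whose trace on $Y$ is $W$. The operator $\Ex$ preserves finite intersections. If $Y$ is normal and $\gamma Y=\beta Y$, then by Theorem~\ref{beta}~(i) it also preserves finite unions, and $\cl A\subset\Ex W$ for every closed $A\subset W$.

In our terminology, $\gamma X$ splits if $\cl U\cap\cl{U'}\subset X$ for all opposite sides $U,U'$. This is the defining property of the classical perfect compactifications (see~\cite{AN}), required only for compact separators.

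\begin{lemma}\label{split}
Let $X$ be normal and locally connected. Then $\beta X$ splits. If $\gamma X$ splits and $U,U'$ are opposite sides of $K$, then $\Ex U=\cl U\setminus K$ and $\gamma X\setminus K=\Ex U\sqcup\Ex U'$.
\end{lemma}
\begin{proof}
The sets $U\cup K$ and $U'\cup K$ are closed in $X$ and meet in $K$, so $\beta X$ splits by Theorem~\ref{beta}~(i). If $\gamma X$ splits, then $\cl U\cap\cl{U'}\subset K$. As $\gamma X=\cl U\cup K\cup\cl{U'}$ and $\Ex U=\gamma X\setminus(K\cup\cl{U'})$, both formulas follow.
\end{proof}

\subsection{Ultrafilter limits}
Given subsets $P_i$ $(i\in I)$ of a compact Hausdorff space and an ultrafilter $\fu$ on $I$, let
\[
P_\fu=\bigcap_{J\in\fu}\cl{\bigcup_{i\in J}P_i}.
\]
Such limits are a standard tool, see~\cite{Hart}, and they are central to~\cite{KP}.

\begin{lemma}\label{limit}
If all $P_i$ are continua, then $P_\fu$ is a continuum, and it meets every closed set that meets all $P_i$. If, moreover, the $P_i$ form an independent family in a cell space $X\subset\gamma X$ and $\fu$ is free, then $P_\fu\subset\gamma X\setminus X$.
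\end{lemma}
\begin{proof}
By compactness, $P_\fu$ is non-empty and meets every closed set that meets all $P_i$. Suppose $P_\fu\subset O_1\cup O_2$ with $O_1,O_2$ open and disjoint. By compactness, there is $J\in\fu$ such that $P_i\subset O_1\cup O_2$ for all $i\in J$. Each of these $P_i$ lies in $O_1$ or in $O_2$, so we may assume that $\{\,i\mid P_i\subset O_1\,\}\in\fu$. Then $P_\fu\subset\cl{O_1}$ avoids $O_2$. Hence $P_\fu$ is connected.

For the second assertion let $x\in X$. The set $J=\{\,i\mid x\notin P_i\,\}$ omits at most one index, so it lies in $\fu$. By Lemma~\ref{cells}~(ii), $\bigcup_{i\in J}P_i$ is closed in $X$. Thus $x\notin P_\fu$.
\end{proof}

\section{Comparing the remainder with the tangle space}\label{sec4}

In this section $\gamma X$ is a splitting compactification of $X$, and $X^*$ denotes $\gamma X\setminus X$.

\subsection{The tangle of a point}
For the moment, $X$ need only be normal and locally connected. Let $p\in X^*$. By Lemma~\ref{split}, the sides $U$ of a compact set $K$ with $p\in\cl U$ form an ultrafilter. These ultrafilters are compatible, because $\cl U\subset\cl{U\setminus K'}\cup K'$ for compact $K'$. So they form a tangle $\theta(p)$, and
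\begin{equation}\label{theta}
\theta^{-1}[U]=X^*\cap\cl U=X^*\cap\Ex U
\end{equation}
for every side $U$. In particular $\theta\colon X^*\to\Theta$ is continuous. We denote its fibres by
\begin{equation}\label{fibre}
\tau_*:=\theta^{-1}(\tau)=X^*\cap\bigcap_{U\in\tau}\cl U .
\end{equation}

It follows that $\modX$ is compact. Indeed, a cover by basic open sets contains finitely many sets $\cO(U_i)$ that cover $\Theta$. By~\eqref{theta} the sets $\Ex U_i$ cover $X^*$, so the uncovered part $X\setminus\bigcup U_i=\gamma X\setminus\bigcup\Ex U_i$ is compact.

For the rest of this section let $X$ be a cell space. Choose one point from each cell, and let $D$ be the set of these points. By Lemma~\ref{cells}~(ii), every subset of $D$ is closed in $X$. Hence $D^*:=\cl D\setminus D$ is a compact subset of $X^*$. It plays the role that the remainder of the vertex set plays in~\cite{KP}.

\begin{lemma}\label{onto}
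We have $\theta(D^*)=\Theta$.
\end{lemma}
\begin{proof}
Let $\tau\in\Theta$. Every $U\in\tau$ includes a non-empty side of a finite subcomplex, and hence a cell. So the sets $U\cap D$ with $U\in\tau$ form a filter base, and some point $p$ lies in all their closures. We have $p\notin D$, since $X\setminus\{d\}\in\tau$ and $d\notin\cl{D\setminus\{d\}}$ for each $d\in D$. Thus $p\in D^*$, and $\theta(p)=\tau$ by~\eqref{fibre}.
\end{proof}

\subsection{Linking two sets inside a tangle}
The next lemma is the heart of Theorem~\ref{main1}. It adapts a familiar argument for graphs: if a maximal family of disjoint paths between two sets is finite, then its union is a finite separator. The point is that a single maximal family serves for all sides of a tangle at once.

\begin{lemma}[Linking Lemma]\label{linking}
Let $\tau$ be a tangle, and let $Y_1,Y_2\subset X$ be sets that both meet every side in $\tau$. Then $\tau_*$ includes a continuum that meets both $\cl{Y_1}$ and $\cl{Y_2}$.
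\end{lemma}
\begin{proof}
By a \emph{link} we mean the image of a possibly constant path in $X$ from $Y_1$ to $Y_2$. By Zorn's lemma there is a maximal independent set $\cP$ of links. We claim that
\begin{equation}\label{claim}
\text{every }U\in\tau\text{ includes a member of }\cP .
\end{equation}

Let $U\in\tau$ be a side of the compact set $K$. Only finitely many members of $\cP$ meet $K$. Let $K'$ be a finite subcomplex that includes $K$ and all these members. Then $V=U\setminus K'$ lies in $\tau$. Let $V_1$ be the union of the components of $V$ that meet $Y_1$. The side $V\setminus V_1$ avoids $Y_1$, so it is not in $\tau$. Hence $V_1\in\tau$, and so $V_1$ meets $Y_2$. Thus some component $C\subset U$ of $X\setminus K'$ meets both $Y_1$ and $Y_2$.

By Lemma~\ref{cells}~(iii), $C$ includes a link $Q$. By the maximality of $\cP$, some cell meets both $Q$ and a member $P$ of $\cP$. This cell lies in $C$, again by Lemma~\ref{cells}~(iii), so $P$ meets $C$. In particular $P\not\subset K'$, and by the choice of $K'$ it follows that $P$ avoids $K$. As $P$ is connected and meets $U$, we obtain $P\subset U$. This proves~\eqref{claim}.

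By~\eqref{claim}, the sets $\{\,P\in\cP\mid P\subset U\,\}$ with $U\in\tau$ form a filter base on $\cP$. Extend it to an ultrafilter $\fu$. This ultrafilter is free, because $X\setminus P\in\tau$ for every $P\in\cP$. By Lemma~\ref{limit}, the limit of the links in $\cP$ along $\fu$ is a continuum in $X^*$ that meets $\cl{Y_1}$ and $\cl{Y_2}$. By the choice of $\fu$ it lies in $\cl U$ for every $U\in\tau$, and hence in $\tau_*$.
\end{proof}

\begin{theorem}\label{components}
If $X$ is a cell space and $\gamma X$ splits, then $\tau\mapsto\tau_*$ is a bijection from $\Theta$ onto the set of components of $X^*$.
\end{theorem}
\begin{proof}
The map $\theta$ is continuous and surjective, and $\Theta$ is totally disconnected. So it suffices to show that every $\tau_*$ is connected.

Suppose that $\tau_*=A_1\sqcup A_2$ with $A_1,A_2$ non-empty and closed in $\tau_*$. For $i=1,2$ pick $p_i\in A_i$, and an open neighbourhood $O_i$ of $p_i$ in $\gamma X$ such that $\cl{O_i}\cap\tau_*\subset A_i$. Since $p_i\in\cl U$ for all $U\in\tau$, the set $Y_i=O_i\cap X$ meets every side in $\tau$. By the Linking Lemma, some continuum in $\tau_*$ meets both $\cl{O_1}$ and $\cl{O_2}$. It then meets both $A_1$ and $A_2$, a contradiction.
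\end{proof}

\section{Obtaining the tangle compactification as a quotient}\label{sec5}

Given any Hausdorff compactification $\gamma X$, let $\widehat{\gamma X}$ be the same set with the topology generated by $X$ and the open sets of $\gamma X$. Its open sets are the unions $O\cup W$ with $O$ open in $\gamma X$ and $W$ open in $X$. Let $\approx$ be the equivalence relation whose classes are the components of $X^*=\gamma X\setminus X$ and the singletons in $X$.

\begin{lemma}\label{necessary}
Let $X$ be normal and locally connected. Suppose that a continuous map $\Phi\colon\widehat{\gamma X}\to\modX$ is the identity on $X$ and sends $X^*$ into $\Theta$. Then $\gamma X$ splits, and $\Phi$ agrees with $\theta$ on $X^*$.
\end{lemma}
\begin{proof}
Let $p\in X^*$, and let $U,U'$ be opposite sides with $U\in\Phi(p)$. The set $\Phi^{-1}(\cO(U))$ is a neighbourhood of $p$ in $\widehat{\gamma X}$, and hence in $\gamma X$. It avoids $U'$, so $p\notin\cl{U'}$. This shows that $\gamma X$ splits and that $U\in\theta(p)$.
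\end{proof}

If $\gamma X$ splits, let $\Psi\colon\widehat{\gamma X}\to\modX$ be the identity on $X$ and $\theta$ on $X^*$.

\begin{lemma}\label{quotient}
If $X$ is a cell space and $\gamma X$ splits, then $\Psi$ is a quotient map.
\end{lemma}
\begin{proof}
The map $\Psi$ is surjective by Lemma~\ref{onto}. It is continuous because $X$ is open in $\widehat{\gamma X}$ and $\Psi^{-1}(\cO(U))=\Ex U$ by~\eqref{theta}.

Let $W\subset\modX$ be such that $\Psi^{-1}(W)$ is open. Then $W\cap X$ is open in $X$, so it remains to find a neighbourhood inside $W$ for each tangle $\tau\in W$. Choose an open set $O$ of $\gamma X$ with $\theta^{-1}(W\cap\Theta)\subset O\subset\Psi^{-1}(W)$, and put $F=\gamma X\setminus O$. Then
\[
F\cap X^*=\theta^{-1}(\Theta\setminus W).
\]
By Lemma~\ref{onto}, the set $\Theta\setminus W$ equals $\theta(F\cap D^*)$, so it is compact. Hence there is a side $U\in\tau$ with $[U]\subset W$. By~\eqref{theta}, the compact set $K=F\cap\cl U$ avoids $X^*$, so $K\subset X$. Now $U\setminus K\subset O\cap X\subset W$ and $[U\setminus K]=[U]\subset W$. Thus $\tau\in\cO(U\setminus K)\subset W$.
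\end{proof}

\begin{customthm}{\ref{main1}}
Let $X$ be a CW complex, or any cell space, and let $\gamma X$ be a Hausdorff compactification of $X$. The identity on $X$ extends to a homeomorphism $\widehat{\gamma X}/{\approx}\to\modX$ if and only if $\gamma X$ splits. In particular, it does so for $\gamma X=\beta X$.
\end{customthm}
\begin{proof}
The forward implication follows from Lemma~\ref{necessary}. Conversely, if $\gamma X$ splits, then $\Psi$ is a quotient map by Lemma~\ref{quotient}, and its fibres are the $\approx$-classes by Theorem~\ref{components}. Finally, $\beta X$ splits by Lemma~\ref{split}.
\end{proof}

\section{The cohomology of the remainder}\label{sec6}

From now on all compactifications are \SC\ compactifications. In this section we fix a finite abelian group $M\neq0$ and write $H^n(Y)$ for the sheaf cohomology of $Y$ with constant coefficients $M$. A space is \emph{acyclic} if it has the cohomology of a point; it is then non-empty and connected.

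\subsection{Tools from sheaf theory}
Besides the Leray spectral sequence and Godement's resolution~\cite{Godement}, we use the following facts from~\cite[Chapters~II and~III]{Bredon}. The first three need no paracompactness.
\begin{enumerate}[label=(H\arabic*)]
\item $H^n$ is homotopy invariant and turns topological sums into products. A class of positive degree vanishes on some neighbourhood of each point.
\item If $C$ is a compact subset of a Hausdorff space, then $H^n(C)=\varinjlim H^n(O)$, where $O$ ranges over the open neighbourhoods of $C$. Consequently $H^n(\bigcap C_i)=\varinjlim H^n(C_i)$ for a downward directed family of compact sets $C_i$ in a Hausdorff space.
\item (Vietoris--Begle) A perfect map between Hausdorff spaces whose fibres are all acyclic induces isomorphisms in cohomology.
\item On open subsets of CW complexes, $H^n$ agrees with singular cohomology.
\end{enumerate}

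We also need Ostrand's theorem~\cite{Ostrand}: in a paracompact Hausdorff space of covering dimension at most $d$, every open cover is refined by an open cover that is the union of $d+1$ families of pairwise disjoint sets. Finite-dimensional CW complexes are paracompact and have finite covering dimension~\cite[Chapter~1]{FP}, and their closed subspaces inherit both properties.

The first lemma is a local form of the comparison of $Y$ with $\beta Y$ in~\cite{Calder,CS}. We include a direct proof.

\begin{lemma}\label{trace}
Let $Y$ be a paracompact Hausdorff space of finite covering dimension. For every open $O\subset\beta Y$ and every $n$, the restriction $H^n(O)\to H^n(O\cap Y)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $j\colon Y\to\beta Y$ be the inclusion. By the Leray spectral sequence it suffices to show that $j_*M=M$ and that $R^qj_*M=0$ for $q>0$.

A locally constant function $O\cap Y\to M$ has finitely many level sets $W_m$, and these are open in $Y$. Since $O\subset\Ex(O\cap Y)=\bigsqcup_m\Ex W_m$, the function has a locally constant extension to $O$. The extension is unique as $Y$ is dense. Hence $j_*M=M$.

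Now let $q>0$, $p\in O$ and $a\in H^q(O\cap Y)$. We have to find a neighbourhood of $p$ in $O$ on whose trace $a$ vanishes. Take a closed neighbourhood of $p$ in $\beta Y$ that lies inside $O$, and let $N$ be its trace on $Y$. Then $p\in\cl N$. By~(H1), $Y$ is covered by $Y\setminus N$ together with open subsets of $O\cap Y$ on which $a$ vanishes. Refine this cover by $d+1$ families of disjoint open sets, using Ostrand's theorem. For $i=0,\dots,d$ let $W_i$ be the union of those members of the $i$th family that meet $N$. Then $W_i\subset O\cap Y$, and $a$ vanishes on $W_i$ by~(H1). The $W_i$ cover $N$, so
\[
p\in\cl N\subset\Ex W_0\cup\dots\cup\Ex W_d .
\]
If $p\in\Ex W_i$, then $O\cap\Ex W_i$ is the desired neighbourhood.
\end{proof}

The second lemma is a version of the usual \v{C}ech double complex argument.

\begin{lemma}\label{cover}
Let $T$ be a closed subset of a space $Y$. Let $(Y_i)$ be a family of subspaces of $Y$ including $T$ that is closed under finite intersections and whose interiors cover $Y$. If all restrictions $H^n(Y_i)\to H^n(T)$ are isomorphisms, then so are all restrictions $H^n(Y)\to H^n(T)$.
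\end{lemma}
\begin{proof}
Let $\cF$ be the constant sheaf $M$ on $Y\setminus T$, extended by zero. By the long exact sequence of a pair, the hypothesis says that $H^n(Y_i;\cF)=0$ for all $i$ and $n$, and we have to show that $H^n(Y;\cF)=0$ for all $n$.

For $A\subset Y$ let $G^\bullet(A)$ be the complex of global sections of the Godement resolution of $\cF|_A$. It is contravariantly functorial in $A$. Let $B^\bullet$ be the total complex of the first-quadrant \v{C}ech double complex
\[
\prod_{i_0,\dots,i_p}G^q(Y_{i_0}\cap\dots\cap Y_{i_p}),
\]
and define $B_\circ^\bullet$ in the same way from the interiors of the $Y_i$. Restriction gives chain maps $G^\bullet(Y)\to B^\bullet\to B_\circ^\bullet$. Their composite is a quasi-isomorphism, because the interiors form an open cover and the Godement sheaves are flasque. But $B^\bullet$ is exact, since for each fixed $p$ the double complex is a product of exact complexes. Hence $G^\bullet(Y)$ is exact.
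\end{proof}

\subsection{Pushing the remainder away from a finite subcomplex}
Let $X$ be an infinite, finite-dimensional simplicial complex, and write its points in barycentric coordinates as $x=\sum_v x_vv$. For a finite set $Z$ of vertices let $K_Z$ be the subcomplex induced on $Z$, and let $L_Z$ be the subcomplex induced on all other vertices. The $K_Z$ are cofinal among the compact subsets of $X$.

In this subsection we fix $Z$ and write $K=K_Z$ and $L=L_Z$. Define continuous maps $h\colon X\to[0,1]$ and $r\colon X\setminus K\to L$ by
\[
h(x)=\sum_{v\notin Z}x_v\qquad\text{and}\qquad r(x)=\frac1{h(x)}\sum_{v\notin Z}x_vv .
\]
For each continuous $f\colon L\to(0,1]$ put
\[
F_f=\{\,x\in X\setminus K\mid h(x)\ge f(r(x))\,\}.
\]
Then $L\subset F_f$ and $F_f\cap F_g=F_{\max(f,g)}$. On each simplex of $L$ the function $f$ has a positive minimum. So $F_f$ meets every simplex of $X$ in a compact set, and hence is closed in $X$.

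Along the segment from $x$ to $r(x)$, the map $r$ is constant and $h$ does not decrease. The straight-line homotopy therefore shows, for all $B\subset L$, that
\begin{equation}\label{deform}
r^{-1}(B)\text{ and }F_f\cap r^{-1}(B)\text{ deformation retract onto }B .
\end{equation}
It also shows that $U=r^{-1}(U\cap L)$ for every side $U$ of $K$.

\begin{lemma}\label{collar}
Let $F\subset X$ be closed and disjoint from $K$. Then $r|_F\colon F\to L$ is perfect, and $F\subset F_f$ for some $f$.
\end{lemma}
\begin{proof}
A compact set $C\subset L$ lies in some $K_{Z'}$, and then $F\cap r^{-1}(C)$ is a closed subset of $K_{Z\cup Z'}$. So $r|_F$ has compact preimages of compact sets. As $L$ carries the weak topology, $r|_F$ is perfect.

Hence the sets $A_k=r(\{\,x\in F\mid h(x)\le1/k\,\})$ with $k\in\N$ are closed in $L$. Their intersection is empty, because $h$ has a positive minimum on each non-empty fibre of $r|_F$. Take a locally finite partition of unity $(\varphi_k)_{k\in\N}$ on $L$ with $\varphi_k=0$ on $A_k$, and put $f=\sum_k\varphi_k/k$. If $x\in F$ and $\varphi_k(r(x))>0$, then $h(x)>1/k$. Thus $h(x)\ge f(r(x))$ for all $x\in F$.
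\end{proof}

By Theorem~\ref{beta}~(ii), the map $r|_{F_f}$ extends to a retraction $\rho_f\colon\cl{F_f}\to\cl L$.

\begin{lemma}\label{acyclic}
Every fibre of $\rho_f$ is acyclic.
\end{lemma}
\begin{proof}
For open $O\subset\cl L$, consider the commutative square
\[
\begin{array}{ccc}
H^n(O)&\longrightarrow&H^n(\rho_f^{-1}(O))\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^n(O\cap L)&\longrightarrow&H^n(F_f\cap r^{-1}(O\cap L)).
\end{array}
\]
The vertical maps are isomorphisms by Lemma~\ref{trace}, applied to $L$ and to $F_f$. The bottom map is an isomorphism by~\eqref{deform}. Hence so is the top map.

Now let $O$ range over the open neighbourhoods of a point $y\in\cl L$. Since $\rho_f$ is closed, the sets $\rho_f^{-1}(O)$ form a neighbourhood basis of $\rho_f^{-1}(y)$. By~(H2), passing to the limit gives $H^n(\{y\})\cong H^n(\rho_f^{-1}(y))$.
\end{proof}

\begin{proposition}\label{push}
Let $S\subset\Theta$ and $Y=\theta^{-1}(S)$. For every finite vertex set $Z$ and every $n$, the restriction $H^n(Y)\to H^n(Y\cap\cl{L_Z})$ is an isomorphism.
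\end{proposition}
\begin{proof}
Put $T=Y\cap\cl L$ and $Y_f=Y\cap\cl{F_f}$. We verify the hypotheses of Lemma~\ref{cover}.

The family $(Y_f)$ is closed under finite intersections by Theorem~\ref{beta}~(i). Each $p\in Y$ has an open neighbourhood $O$ in $\beta X$ whose closure avoids $K$. By Lemma~\ref{collar} we have $\cl O\cap X\subset F_f$ for some $f$, and so $O\subset\cl{F_f}$. Hence the interiors of the $Y_f$ in $Y$ cover $Y$.

By Lemma~\ref{collar} and Theorem~\ref{beta}~(iii), a point $p\in\cl{F_f}$ lies in $X^*$ if and only if $\rho_f(p)$ does. In that case the fibre of $\rho_f$ through $p$ is a subset of $X^*$ that contains $\rho_f(p)$ and is connected by Lemma~\ref{acyclic}. So $\theta(p)=\theta(\rho_f(p))$. It follows that $Y_f=\rho_f^{-1}(T)$.

Thus $\rho_f$ restricts to a perfect map $Y_f\to T$ with acyclic fibres, which induces isomorphisms in cohomology by~(H3). This map is a retraction, so the restrictions $H^n(Y_f)\to H^n(T)$ are isomorphisms too.
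\end{proof}

\subsection{Passing to the limit}
We now prove Theorem~\ref{main2} for all closed sets of tangles at once. The compact set $C$ in the proof is a counterpart of the auxiliary remainder $G^\times$ of~\cite{KP}.

\begin{customthm}{\ref{main2}}
Let $X$ be a finite-dimensional simplicial complex, and let $S\subset\Theta$ be closed. For every $n$, the restriction maps
\[
\varinjlim H^n(U)\longleftarrow\varinjlim H^n(\Ex U)\longrightarrow H^n(\theta^{-1}(S))
\]
are isomorphisms, where the limits range over all sides $U$ with $S\subset[U]$.
\end{customthm}

The two formulas in the introduction are the cases $S=\Theta$ and $S=\{\tau\}$. Indeed, by~\eqref{theta} we have $[U]=\Theta$ if and only if $X^*\subset\Ex U$, that is, if and only if $X\setminus U$ is compact.

\begin{proof}
We may assume that $X$ is infinite. The left map is an isomorphism by Lemma~\ref{trace}. Put $Y=\theta^{-1}(S)$.

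Let $\Lambda$ be the set of pairs $(Z,U)$ in which $Z$ is a finite vertex set and $U$ is a side of $K_Z$ with $S\subset[U]$. It is directed by letting $Z$ grow and $U$ shrink. By cofinality we may take the limits over $\Lambda$. Since $S$ is closed, it is the intersection of the sets $[U]$ with $(Z,U)\in\Lambda$.

For $\lambda=(Z,U)$ let $A_\lambda=U\cap L_Z$. This set is clopen in $L_Z$, and hence closed in $X$. Therefore $\cl{A_\lambda}\subset\Ex U$, and by~\eqref{theta},
\begin{equation}\label{Alambda}
X^*\cap\cl{A_\lambda}=\cl{L_Z}\cap\theta^{-1}[U]\supset Y\cap\cl{L_Z}.
\end{equation}
The compact set $C=\bigcap_{\lambda}\cl{A_\lambda}$ avoids $X$, since every point of $X$ lies in some $K_Z$. So $C\subset Y$ by~\eqref{Alambda}. Consider the restriction maps
\[
\varinjlim H^n(\Ex U)\xrightarrow{\ a\ }H^n(Y)\xrightarrow{\ b\ }H^n(C).
\]

We first show that $b\circ a$ is an isomorphism. For $\lambda=(Z,U)$, the restriction $H^n(U)\to H^n(A_\lambda)$ is an isomorphism by~\eqref{deform}. By Lemma~\ref{trace}, applied to $X$ and to $A_\lambda$, so is $H^n(\Ex U)\to H^n(\cl{A_\lambda})$. Now take the limit over $\Lambda$ and use~(H2).

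Next we show that $b$ is injective. Suppose that $c\in H^n(Y)$ vanishes on $C$. By~(H2), it vanishes on $Y\cap O$ for some open set $O\supset C$ of $\beta X$. By compactness, $\cl{A_\lambda}\subset O$ for some $\lambda=(Z,U)$. Then $c$ vanishes on $Y\cap\cl{L_Z}$ by~\eqref{Alambda}, and so $c=0$ by Proposition~\ref{push}.

Hence $b$ is bijective, and therefore so is $a$.
\end{proof}

\begin{corollary}\label{forest}
Let $\tau$ be a tangle of a simple graph $G$. The component $\tau_*$ of $G^*$ is acyclic if and only if some side in $\tau$ includes no cycle of $G$.
\end{corollary}
\begin{proof}
The component $\tau_*$ is connected. By~\eqref{deform}, cofinally many sides in $\tau$ deformation retract onto subgraphs of $G$. So Theorem~\ref{main2} gives $H^n(\tau_*)=0$ for $n\ge2$, and also for $n=1$ if some side in $\tau$ includes no cycle.

Suppose that every side in $\tau$ includes a cycle, and let $\cP$ be a maximal set of disjoint cycles. Let $U\in\tau$ be a side of $K$, and let $K'$ be the union of $K$ with the finitely many members of $\cP$ that meet $K$. The side $U\setminus K'$ includes a cycle, which meets some $P\in\cP$. Then $P$ avoids $K$, so $P\subset U$.

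Now take the $1$-cochain on $G$ that has a non-zero value on exactly one edge of each member of $\cP$, and is zero elsewhere. It is non-zero on every cycle in $\cP$, so its class is non-zero in $H^1(U)$ for every $U\in\tau$. Thus $H^1(\tau_*)\ne0$.
\end{proof}

\section{Three observations about the hypotheses}\label{sec7}

Fix a free ultrafilter $\fu$ on $\N$. Let $\fw$ be the ultrafilter on $\N^2$ that consists of all $J$ with $\{\,n\mid\{\,m\mid(n,m)\in J\,\}\in\fu\,\}\in\fu$.

Our first observation is that Theorem~\ref{main1} needs the cells to be connected. It does not extend to all locally path-connected direct limits of compact metric spaces.

\begin{obs}
There is a space $X$ that satisfies all the requirements of Definition~\ref{cellspace} except that its cells be connected, and for which the conclusion of Theorem~\ref{main1} fails for $\beta X$.
\end{obs}
\begin{proof}
For $n\in\N$ let $T_n$ be a compact metric star with arms $A_{n,m}$ of length $1/m$, one for each $m\in\N$. Identify the centres of all these stars to one point $o$, and attach two new edges $I^1_{n,m}$ and $I^2_{n,m}$ to the tip of each arm $A_{n,m}$. Give the resulting space $X$ the quotient topology.

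As a quotient of a locally path-connected space, $X$ is locally path-connected. It is the direct limit of the compact metrisable spaces formed by the $T_n$ and $I^i_{n,m}$ with $n,m\le k$. So it is normal, and every compact set lies in one of these spaces. Hence (C1) and (C2) hold for the partition into $\{o\}$, the sets $T_n\setminus\{o\}$ and the half-open new edges.

Let $B_{n,m}$ be the component of $X\setminus\{o\}$ that meets $A_{n,m}$. For $i=1,2$ let $p_i\in X^*$ be the limit along $\fw$ of the free endpoints of the edges $I^i_{n,m}$. Every compact set avoids all $B_{n,m}$ with $n$ large enough. So for both $i$, a side $U$ lies in $\theta(p_i)$ if and only if $\{\,(n,m)\mid B_{n,m}\subset U\,\}\in\fw$. Thus $p_1$ and $p_2$ define the same tangle $\tau$.

Put $T=\bigcup_nT_n$. We claim that $\tau_*$ avoids $\cl T$. Given $p\in\cl T\cap X^*$, take a closed neighbourhood $N$ of $p$ that avoids $o$. It meets only finitely many arms of each $T_n$. So the union $U$ of all $B_{n,m}$ with $A_{n,m}\cap N=\emptyset$ lies in $\tau$. But $p$ is in the closure of $N\cap T$, which is a subset of the side opposite to $U$. Hence $\theta(p)\neq\tau$.

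The closed sets $X_i=T\cup\bigcup_{n,m}I^i_{n,m}$ cover $X$, and $\cl{X_1}\cap\cl{X_2}=\cl T$. Since $p_i\in\cl{X_i}$, it follows that $\tau_*$ is disconnected. By Lemma~\ref{necessary}, no homeomorphism $\widehat{\beta X}/{\approx}\to\modX$ extends the identity.
\end{proof}

The second observation concerns the two finiteness assumptions in Theorem~\ref{main2}. Its first half goes back to Dowker~\cite{Dowker}.

\begin{obs}
Theorem~\ref{main2} fails for $M=\Z$, and it fails for $M=\Z/2$ in infinite dimension, even for locally finite complexes.
\end{obs}
\begin{proof}
For the ray $X=[0,\infty)$ we have $\varinjlim H^1(X\setminus K;\Z)=0$. The map $t\mapsto e^{it}$ has no bounded continuous argument on any $[k,\infty)$, so its extension to $\cl{[k,\infty)}$ is essential for every $k$. By~(H2), it gives a non-zero class in $H^1(X^*;\Z)$.

Now let $X$ be the disjoint union of triangulated real projective spaces, one of each positive dimension. The generators of their first cohomology groups define an element of the ring $\varinjlim H^*(X\setminus K;\Z/2)$ that is not nilpotent. On the compact space $X^*$, a class of positive degree vanishes on the members of a finite open cover, and so is nilpotent. Restriction maps preserve products, so the two maps in Theorem~\ref{main2} cannot both be isomorphisms in all degrees.
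\end{proof}

Finally, one might hope that Theorem~\ref{main2}, like Theorem~\ref{main1}, holds for arbitrary attaching maps. This cannot be proved in ZFC. The obstruction is a non-trivial coherent family of functions, as used by Marde\v{s}i\'c and Prasolov~\cite{MP} in the study of strong homology. See~\cite{BLH} for related computations of the sheaf cohomology of open subsets of $\beta D$ with $D$ discrete.

\begin{obs}
There is a countable $2$-dimensional CW complex $X$ that satisfies $\varinjlim_KH^1(X\setminus K;\Z/2)=0$ and, if the continuum hypothesis holds, $H^1(X^*;\Z/2)\ne0$.
\end{obs}
\begin{proof}
Start with a star whose edges $I_n$ $(n\in\N)$ are copies of $[0,1]$, glued at $0$ to form the centre $o$. For each $(n,m)\in\N^2$ attach a $2$-cell by the constant map to the point $1/m$ of $I_n$, creating a sphere $S_{n,m}$. If $K$ is a finite subcomplex containing $o$, then every component of $X\setminus K$ is an open disc or a half-open interval with spheres attached. These are simply connected, which proves the first assertion.

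\emph{A coherent family.}
For $f\colon\N\to\N$ let $J_f=\{\,(n,m)\mid m\le f(n)\,\}$. Write $=^*$ for equality at all but finitely many points. Under the continuum hypothesis there are functions $\psi_f\colon\N^2\to\Z/2$ such that
\begin{enumerate}
\item $\psi_f=^*\psi_g$ on $J_f\cap J_g$ for all $f$ and $g$, but
\item no function $\psi$ satisfies $\psi=^*\psi_f$ on $J_f$ for all $f$.
\end{enumerate}
We recall the construction. List all functions $\N^2\to\Z/2$ as $(\chi_\alpha)_{\alpha<\omega_1}$. Choose $(f_\alpha)_{\alpha<\omega_1}$ strictly increasing and cofinal under eventual domination. At stage $\alpha$, list the ordinals $\beta<\alpha$ in a finite or infinite sequence. Let $\psi_{f_\alpha}$ copy, at each point, the first $\psi_{f_\beta}$ for which $J_{f_\beta}$ contains that point, and let it be $0$ if there is none. Then change $\psi_{f_\alpha}$ so that it differs from $\chi_\alpha$ everywhere on the graph of $f_\alpha$. This graph meets each earlier $J_{f_\beta}$ in a finite set, so (i) is preserved. For any other $f$ put $\psi_f=\psi_{f_\alpha}$, where $f_\alpha$ eventually dominates $f$.

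\emph{A cocycle.}
Let $X_f$ be the open set obtained from $X$ by deleting the interval $[0,1/(f(n)+1)]$ from each $I_n$. Its components are the open discs $\mathring S_{n,m}=S_{n,m}\setminus I_n$ with $(n,m)\notin J_f$, and one further component for each $n$. We have $X_f\cap X_g=X_{\min(f,g)}$. Every closed subset of $X$ that avoids $o$ lies in some $X_f$, so the open sets $W_f=X^*\cap\Ex X_f$ cover $X^*$.

Define $c_{fg}\colon X_f\cap X_g\to\Z/2$ to be $(\psi_f+\psi_g)(n,m)$ on each disc $\mathring S_{n,m}$ with $(n,m)\notin J_f\cap J_g$, and $0$ elsewhere. By Lemma~\ref{trace}, $c_{fg}$ extends to a locally constant function on $\Ex X_f\cap\Ex X_g$. By~(i), it equals $(\psi_f+\psi_g)(n,m)$ on $\mathring S_{n,m}$ for all but finitely many $(n,m)\in\N^2$. So each sum $c_{fg}+c_{gk}+c_{fk}$ vanishes outside finitely many spheres, and its extension vanishes on $X^*$. Thus the $c_{fg}$ define a \v{C}ech $1$-cocycle of the cover $(W_f)$.

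\emph{The cocycle is not trivial.}
The first \v{C}ech cohomology of an open cover injects into sheaf cohomology. So if $H^1(X^*;\Z/2)=0$, there are locally constant functions $b_f\colon W_f\to\Z/2$ with $c_{fg}=b_f+b_g$ on $W_f\cap W_g$.

Pick points $s_{n,m}\in\mathring S_{n,m}$, and let $t_n$ be the point $1$ of $I_n$. The sets $\{s_{n,m}\}$ and $\{t_n\}$ are closed and discrete, and they lie in every $X_f$. So their remainders are copies of $(\N^2)^*$ and $\N^*$ inside every $W_f$. On these remainders, $b_f$ is induced by functions $u_f\colon\N^2\to\Z/2$ and $v_f\colon\N\to\Z/2$ respectively. The equations $c_{fg}=b_f+b_g$ give
\begin{equation}\label{uv}
u_f+u_g=^*\psi_f+\psi_g\qquad\text{and}\qquad v_f=^*v_g .
\end{equation}

We claim that $u_f(n,m)=v_f(n)$ for all but finitely many $(n,m)\in J_f$. Otherwise there are exceptions $(n,m_n)\in J_f$ for infinitely many $n$, since the columns of $J_f$ are finite. For these $n$, join $s_{n,m_n}$ to $t_n$ by an arc in $X_f$. The arcs are independent, and their union is a closed subset of $X$ inside $X_f$. By Lemma~\ref{limit}, their limit along a free ultrafilter is a continuum in $W_f$. But $b_f$ takes different values at the limits of the $s_{n,m_n}$ and of the $t_n$, a contradiction.

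Now fix $g$ and put $\psi(n,m)=\psi_g(n,m)+u_g(n,m)+v_g(n)$. Let $f$ be arbitrary. By~\eqref{uv}, and since the columns of $J_f$ are finite, all but finitely many $(n,m)\in J_f$ satisfy
\[
\psi(n,m)=\psi_f(n,m)+u_f(n,m)+v_f(n).
\]
By the claim, $\psi=^*\psi_f$ on $J_f$. This contradicts~(ii).
\end{proof}

We do not know whether Theorem~\ref{main2} fails for some finite-dimensional CW complex in ZFC alone.

\begin{thebibliography}{99}

\bibitem{AN}
J.M. Aarts and T.~Nishiura, \emph{Dimension and Extensions}, North-Holland, 1993.

\bibitem{Baladze}
V.~Baladze, \emph{\v{C}ech border homology and cohomology groups and some applications}, 2017, arXiv:1703.07986.

\bibitem{BLH}
J.~Bergfalk and C.~Lambie-Hanson, \emph{Infinitary combinatorics in condensed math and strong homology}, arXiv:2412.19605.

\bibitem{Bredon}
G.E. Bredon, \emph{Sheaf Theory}, 2nd ed., Graduate Texts in Mathematics, vol.~170, Springer, 1997.

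\bibitem{Calder}
A.~Calder, \emph{Cohomology of finite covers}, Trans.\ Amer.\ Math.\ Soc. \textbf{218} (1976), 349--352.

\bibitem{CS}
A.~Calder and J.~Siegel, \emph{Homotopy and uniform homotopy}, Trans.\ Amer.\ Math.\ Soc. \textbf{235} (1978), 245--270.

\bibitem{Diestel}
R.~Diestel, \emph{Ends and tangles}, Abh.\ Math.\ Sem.\ Univ.\ Hamburg \textbf{87} (2017), 223--244.

\bibitem{Dowker}
C.H. Dowker, \emph{Mapping theorems for non-compact spaces}, Amer.\ J.\ Math. \textbf{69} (1947), 200--242.

\bibitem{DR}
J.~Dydak and H.~Rashed, \emph{Ends of spaces via linear algebra}, 2022, arXiv:2206.08151.

\bibitem{Engelking}
R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, 1989.

\bibitem{FP}
R.~Fritsch and R.A. Piccinini, \emph{Cellular Structures in Topology}, Cambridge University Press, 1990.

\bibitem{Godement}
R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

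\bibitem{Hart}
K.P. Hart, \emph{The \v{C}ech--Stone compactification of the real line}, Recent Progress in General Topology, North-Holland, 1992, 317--352.

\bibitem{KP}
J.~Kurkofka and M.~Pitz, \emph{Tangles and the Stone--\v{C}ech compactification of infinite graphs}, J.~Combin.\ Theory Ser.~B \textbf{146} (2021), 34--60, arXiv:1806.00220.

\bibitem{MB}
V.~Mar and G.~Boska, \emph{Describing ends and tangles (and their edge variants) through Boolean algebras and functors}, 2026, arXiv:2606.17201.

\bibitem{MP}
S.~Marde\v{s}i\'c and A.V. Prasolov, \emph{Strong homology is not additive}, Trans.\ Amer.\ Math.\ Soc. \textbf{307} (1988), 725--744.

\bibitem{Ostrand}
P.A. Ostrand, \emph{Covering dimension in general spaces}, General Topology and Appl. \textbf{1} (1971), 209--221.

\bibitem{GMX}
N.~Robertson and P.D. Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J.~Combin.\ Theory Ser.~B \textbf{52} (1991), 153--190.

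\bibitem{Teegen}
J.M. Teegen, \emph{Abstract Tangles as an Inverse Limit, and a Tangle Compactification for Topological Spaces}, Master's thesis, Universit\"at Hamburg, 2017 (cited after~\cite{KP}).

\end{thebibliography}

\end{document}
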